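\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\dd}{{\rm d}}
\newcommand{\eee}{{\rm e}}
\newcommand{\ii}{{\rm i}}
\newcommand{\toweak}{\overset{w}{\underset{n\to\infty}\longrightarrow}}

\begin{document}

\title[Extremes of L\'evy particles via order statistics]{Extremes of independent L\'evy particles via order statistics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider pointwise maxima $M_n(t)=\max_{i\le n}\xi_i(s_n+t)$ of i.i.d.\ L\'evy processes, where $s_n$ is of order $\log n$. Engelke and Kabluchko [\textit{Stochastic Process.\ Appl.}, 125 (2015), pp.\ 4272--4299] proved that the centered maxima converge, up to scale and drift, to a stationary max-stable process of L\'evy--Brown--Resnick type. We give a short proof under the same assumptions. If the particles are labelled by rank, all maxima can be realized on one probability space, where they converge uniformly by dominated convergence for a single series. The one tail estimate we need is proved directly. We also give a short proof that the L\'evy--Brown--Resnick particle systems are stationary, including those with random birth and killing times.
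\end{abstract}

\maketitle

\section{Statement of results}

\subsection{Introduction}\label{subsec:intro}
Let particles start at the points $U_i$ of a Poisson point process (PPP) on $\R$ with intensity $m(\dd u)=\eee^{-u}\dd u$, and let their displacements be i.i.d.\ processes $L_i$, independent of the starting points, with $\E\eee^{L_i(t)}=1$. The position of the leader,
\begin{equation}\label{eq:eta}
\eta(t)=\max_{i\in\N}\,(U_i+L_i(t)),
\end{equation}
is \textit{max-stable}: the maximum of $n$ independent copies of $\eta$ has the same finite-dimensional distributions as $\eta+\log n$. Brown and Resnick~\cite{BR} took the $L_i$ to be Brownian motions with drift $-|t|/2$. They found that $\eta$ is then stationary and describes the extremes of many independent Brownian motions. A Gaussian generalization is due to Kabluchko, Schlather and de Haan~\cite{KSH}, while Stoev~\cite{Stoev} obtained stationary processes on the half-line from L\'evy processes.

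Engelke and Kabluchko~\cite{EK} established two principal results in the L\'evy case:
\begin{enumerate}
\item[(a)] Stoev's construction extends to a stationary system on the whole time axis, in which particles may also be born and killed~\cite[Theorem~1.5]{EK};
\item[(b)] the processes without birth and killing are functional limits of maxima of i.i.d.\ L\'evy processes~\cite[Theorem~1.17]{EK}.
\end{enumerate}
Their results on $\alpha$-stable L\'evy and Ornstein--Uhlenbeck processes are deduced from~(b) by rescaling. Later, Hashorva~\cite{Hashorva} gave general criteria for stationarity in terms of exponential tilting and recovered the two-sided process without killing, and Scheffel~\cite{Scheffel} studied time-changed L\'evy particles. We know of no proof of~(b) other than the original one.

The main purpose of this note is to simplify the proof of~(b). We prove~(a) as well, in full generality, and use no result of~\cite{EK}. The two theorems are stated in Sections~\ref{subsec:LBR} and~\ref{subsec:extremes}, and Section~\ref{subsec:method} compares the method with earlier work. Sections~\ref{sec:stat} and~\ref{sec:conv} contain the proofs.

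\subsection{L\'evy--Brown--Resnick processes}\label{subsec:LBR}
Fix a L\'evy process $\{\xi(t)\colon t\ge0\}$, a birth rate $\theta_+\ge0$ and a killing rate $\theta_-\ge0$ such that $\log\E\eee^{\xi(1)}=\theta_--\theta_+$. The kernels
$$
q_t^+(x,B)=\eee^{-\theta_-t}\,\P[x+\xi(t)\in B],\qquad
q_t^-(x,B)=\eee^{-\theta_-t}\,\E\big[\eee^{\xi(t)};\,x-\xi(t)\in B\big]
$$
have total masses $\eee^{-\theta_-t}$ and $\eee^{-\theta_+t}$. The substitution $x=y+\xi(t)$ gives the duality
\begin{equation}\label{eq:dual}
m(\dd x)\,q_t^-(x,\dd y)=m(\dd y)\,q_t^+(y,\dd x).
\end{equation}
Let $L^+$ and $L^-$ be independent killed L\'evy processes with these kernels, started at $0$ and sent to $-\infty$ when killed. We take $L^+$ right-continuous and $L^-$ left-continuous, and put
\begin{equation}\label{eq:L}
L(t)=L^+(t)\ \text{ for } t\ge0,\qquad L(t)=L^-(-t)\ \text{ for } t<0.
\end{equation}
Consider three families of paths, in which every point receives its own copy of $L$, $L^+$ or $L^-$, and all ingredients are independent.
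\begin{enumerate}
\item[(P1)] Each point $u$ of a PPP with intensity $m$ yields the path $u+L(t)$, $t\in\R$.
\item[(P2)] Each point $(s,u)$ of a PPP on $(0,\infty)\times\R$ with intensity $\theta_+\dd s\,m(\dd u)$ yields the path equal to $u+L^+(t-s)$ for $t\ge s$ and to $-\infty$ for $t<s$.
\item[(P3)] Each point $(s,u)$ of a PPP on $(-\infty,0)\times\R$ with intensity $\theta_-\dd s\,m(\dd u)$ yields the path equal to $u+L^-(s-t)$ for $t<s$ and to $-\infty$ for $t\ge s$.
\end{enumerate}
Together they form a PPP $\Pi$ on the space $\bar D$ of c\`adl\`ag functions from $\R$ to $\R\cup\{-\infty\}$, whose $\sigma$-algebra is generated by the coordinates. Let $\mu$ be the intensity of $\Pi$.

\begin{theo}[{\cite[Theorem~1.5]{EK}}]\label{theo:stat}
For all $t_1<\dots<t_k$ we have, as measures on $\R^k$,
\begin{equation}\label{eq:kuz}
\mu\{f\colon f(t_1)\in\dd x_1,\dots,f(t_k)\in\dd x_k\}
=m(\dd x_1)\prod_{l=1}^{k-1}q^+_{t_{l+1}-t_l}(x_l,\dd x_{l+1}).
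\end{equation}
Time shifts preserve the law of $\Pi$, and $\eta(t):=\max_{f\in\Pi}f(t)$, $t\in\R$, is a stationary max-stable process.
\end{theo}

One calls $\eta$ a \textit{L\'evy--Brown--Resnick process}. If $\theta_+=\theta_-=0$, then only the family (P1) is present, and $\eta$ is given by~\eqref{eq:eta}.

\subsection{Extremes of independent L\'evy processes}\label{subsec:extremes}
Now let $\xi,\xi_1,\xi_2,\dots$ be i.i.d.\ L\'evy processes, extended by $0$ to negative times. Assume that $\xi(1)$ is non-lattice, that is, not concentrated on any set $a+b\mathbb Z$, and that
$$
\psi(u):=\log\E\eee^{u\xi(1)}<\infty\quad\text{for } 0\le u<u_\infty,
$$
with $u_\infty\in(0,\infty]$ chosen as large as possible. Define the rate function $I$ by $I(\psi'(u))=u\psi'(u)-\psi(u)$. As $u$ runs through $(0,u_\infty)$, this quantity increases strictly and continuously through an interval $(0,\lambda_\infty)$. Let the times $s_n\ge 0$ satisfy
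$$
\lim_{n\to\infty}\frac{\log n}{s_n}=\lambda\in(0,\lambda_\infty),
$$
and let $\theta\in(0,u_\infty)$ solve $I(\psi'(\theta))=\lambda$. For large $n$, define $b_n$ by
\begin{equation}\label{eq:bn}
s_nI(b_n/s_n)=\log n-\log\big(\theta\sqrt{2\pi\psi''(\theta)s_n}\big).
\end{equation}
The process $L^+(t)=\theta\xi(t)-\psi(\theta)t$ satisfies $\E\eee^{L^+(1)}=1$. Let $\eta$ be the L\'evy--Brown--Resnick process it generates, with $\theta_+=\theta_-=0$.

\begin{theo}[{\cite[Theorem~1.17]{EK}}]\label{theo:conv}
In the space $D(\R)$ with Skorokhod's $J_1$-topology,
\begin{equation}\label{eq:conv}
\Big\{\max_{i=1,\dots,n}\xi_i(s_n+t)-b_n\colon t\in\R\Big\}
\toweak
\Big\{\frac{\eta(t)+\psi(\theta)t}{\theta}\colon t\in\R\Big\}.
\end{equation}
\end{theo}

The proof gives slightly more: on each compact interval, explicit versions of these processes converge uniformly with probability $1$.

\subsection{The method and its relation to earlier work}\label{subsec:method}
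The proof of Theorem~\ref{theo:conv} in~\cite{EK} starts from the Bahadur--Rao--Petrov theorem~\cite{BahadurRao,Petrov}. It shows convergence of the point process of positions at time $s_n$, discards the low particles, and applies the continuous mapping theorem. Most of the work goes into removing the truncation. This takes separate arguments for the limit and for finite $n$, an inequality of Willekens~\cite{Willekens}, and large deviation estimates that are uniform over a range of levels of length of order $\log n$.

We replace the point process convergence, the truncation and its removal by the inequality
\begin{equation}\label{eq:elementary}
\Big|\sup_i y_i-\sup_i z_i\Big|\le\sum_i|y_i-z_i|.
\end{equation}
It is applied to the particle positions after the change of scale $x\mapsto\eee^{\gamma x}$, with $\gamma>\theta$. On this scale the particle of rank $i$ has size about $i^{-\gamma/\theta}$, which is summable. Such a $\gamma$ costs no extra assumption, because $\theta<u_\infty$.

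The representation of order statistics that we use is classical. The idea of proving a limit theorem through it is that of LePage, Woodroofe and Zinn~\cite{LWZ}, who treated sums attracted to stable laws. The series that appears in our limit occurs in Kabluchko's work~\cite{Kab} on sums of geometric L\'evy processes. Our tail estimate, Lemma~\ref{lem:tail}, is of Bahadur--Rao--Petrov type, and we claim no novelty for it. It is proved here so that the argument depends on no large deviation theorem. As in~\cite{BahadurRao,CS}, we tilt the distribution. We then use the Fourier method for local limit theorems; see~\cite{Shepp} and~\cite[Chapter~10]{Breiman}.

Formula~\eqref{eq:kuz} identifies $\mu$ as a Kuznetsov measure~\cite{Kuznetsov}; see also~\cite{Mitro} for two-sided processes built from a dual pair. In~\cite{EK} it is obtained by building two Markov processes on $\R^2$ that also record unborn and dead particles, finding an invariant measure, and checking duality for them. We observe that the living particles already determine $\mu$, so that this construction can be dropped. The two small computations that remain have counterparts in the proofs of Theorems~1.13 and~2.1 of~\cite{EK}.

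\section{Proofs: Stationarity}\label{sec:stat}

\begin{proof}[Proof of Theorem~\ref{theo:stat}]
Integrating~\eqref{eq:dual} over either variable gives $mq_t^\pm=\eee^{-\theta_\pm t}m$. Hence
\begin{equation}\label{eq:balance}
mq_t^\pm+\theta_\pm\int_0^t mq_{t-s}^\pm\,\dd s=m,\qquad t\ge0.
\end{equation}
Also, for any $j\in\{1,\dots,k\}$, applying~\eqref{eq:dual} $j-1$ times turns the right-hand side of~\eqref{eq:kuz} into
\begin{equation}\label{eq:rooted}
m(\dd x_j)\prod_{l=1}^{j-1}q^-_{t_{l+1}-t_l}(x_{l+1},\dd x_l)\prod_{l=j}^{k-1}q^+_{t_{l+1}-t_l}(x_l,\dd x_{l+1}).
\end{equation}
We check that the left-hand side has this form for a suitable $j$.

\smallskip\noindent
\textsc{Case 1:} $t_1\ge0$. Only (P1) and (P2) contribute. By~\eqref{eq:balance}, their particles have total intensity $m$ at time $t_1$, and they move on according to $q^+$. This gives~\eqref{eq:rooted} with $j=1$.

\smallskip\noindent
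\textsc{Case 2:} $t_k\le0$. The same argument for (P1), (P3) and $q^-$ gives~\eqref{eq:rooted} with $j=k$.

\smallskip\noindent
\textsc{Case 3:} $t_1<0<t_k$. Only (P1) contributes. We may assume that some $t_j$ is $0$, since inserting this time and integrating its coordinate over $\R$ changes neither side of~\eqref{eq:kuz}. Then~\eqref{eq:rooted} is the definition~\eqref{eq:L}.

\smallskip
This proves~\eqref{eq:kuz}. Delete from $\bar D$ the constant function $-\infty$, which $\mu$ does not charge. The sets $\{f(t_1)\in B_1,\dots,f(t_k)\in B_k\}$, with bounded Borel sets $B_l\subset\R$, have finite measure and form a $\pi$-system generating the $\sigma$-algebra. By right-continuity, the countably many sets $\{|f(t)|\le N\}$, $t\in\mathbb Q$, $N\in\N$, cover the space. So $\mu$ is the only measure on it that satisfies~\eqref{eq:kuz}.

Every time shift of $\mu$ satisfies~\eqref{eq:kuz} and hence equals $\mu$. Thus $\Pi$ and $\eta$ are stationary. If we superpose $n$ independent copies of $\Pi$ and lower all paths by $\log n$, the intensity again satisfies~\eqref{eq:kuz}, because $n\eee^{-(x+\log n)}=\eee^{-x}$ and $q^+$ is translation invariant. Thus $\eta$ is max-stable.
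\end{proof}

\section{Proofs: Convergence}\label{sec:conv}

Weak convergence in $D(\R)$ follows from weak convergence of the restrictions in $D[-T,T]$ for all $T>0$; see~\cite[Section~16]{Billingsley} and~\cite[Section~2]{Whitt}. We therefore fix $T$ and consider only $n$ so large that $s_n>T$ and $b_n$ is defined. Define $\theta_n\in(0,u_\infty)$ by $\psi'(\theta_n)=b_n/s_n$. By~\eqref{eq:bn} we have $\theta_n\to\theta$ and
\begin{equation}\label{eq:n}
n\,\eee^{s_n\psi(\theta_n)-\theta_nb_n}=\theta\sqrt{2\pi\psi''(\theta)s_n}.
\end{equation}

\subsection{A tail estimate}
Put
$$
G_n(x)=n\P[\xi(s_n-T)-b_n>x],\qquad G(x)=\eee^{-\theta x-\psi(\theta)T}.
$$

\begin{lem}\label{lem:tail}
For all $x\in\R$ we have $G_n(x)\to G(x)$ and $G_n(x)\le C\eee^{-\theta_nx}$, where $C$ depends neither on $n$ nor on $x$.
\end{lem}

\begin{proof}
Let $\nu_n(\dd x)=n\eee^{\theta_nx}\,\P[\xi(s_n-T)-b_n\in\dd x]$ and $\kappa=\theta\eee^{-\psi(\theta)T}$. It is enough to show that
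\begin{equation}\label{eq:local}
\sup_{n}\sup_{a\in\R}\nu_n([a,a+1])<\infty
\qquad\text{and}\qquad
\nu_n(\dd x)\to\kappa\,\dd x\ \text{ vaguely}.
\end{equation}
Indeed, $G_n(x)=\int_{(x,\infty)}\eee^{-\theta_ny}\nu_n(\dd y)$, so the bound follows by summing over unit intervals. Vague convergence gives $G_n(x)-G_n(x')\to G(x)-G(x')$, and the bound allows us to let $x'\to\infty$.

The function $\psi$ extends analytically to the strip $0<\Re z<u_\infty$, where $\E\eee^{z\xi(t)}=\eee^{t\psi(z)}$; see~\cite[Theorem~25.17]{Sato}. By Taylor's formula,
$$
\psi(u+\ii v)-\psi(u)-\ii v\psi'(u)=-v^2h(u,v),\qquad
h(u,v):=\int_0^1(1-r)\psi''(u+\ii rv)\,\dd r.
$$
The continuous function $\Re h$ is strictly positive. For $v=0$ it equals $\psi''(u)/2$. For $v\neq0$, the non-lattice assumption says that $\eee^{\ii v\xi(1)}$ is not a.s.\ constant, whence $|\E\eee^{(u+\ii v)\xi(1)}|<\E\eee^{u\xi(1)}$.

By~\eqref{eq:n} and $b_n=s_n\psi'(\theta_n)$,
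$$
\int\eee^{\ii vx}\nu_n(\dd x)
=\theta\sqrt{2\pi\psi''(\theta)s_n}\;\eee^{-T\psi(\theta_n+\ii v)-s_nv^2h(\theta_n,v)}.
$$
Let $\mathcal F$ be the class of functions $f(x)=\int\eee^{\ii vx}g(v)\,\dd v$ with $g\in C_c^\infty(\R)$. For such $f$, Fubini's theorem gives, with $v=w/\sqrt{s_n}$,
$$
\int f(x-a)\,\nu_n(\dd x)
=\theta\sqrt{2\pi\psi''(\theta)}\int g(v)\,\eee^{-\ii va-T\psi(\theta_n+\ii v)-w^2h(\theta_n,v)}\,\dd w.
$$
Where $g(v)\ne0$, the pair $(\theta_n,v)$ stays in a compact subset of $(0,u_\infty)\times\R$. So the modulus of the last integrand is at most $C'\eee^{-cw^2}$, with $C',c>0$ independent of $n$ and $a$. Hence the left-hand side is bounded uniformly in $n$ and $a$, and by dominated convergence
\begin{equation}\label{eq:test}
\int f\,\dd\nu_n\to2\pi\kappa\,g(0)=\kappa\int f(x)\,\dd x.
\end{equation}

Some $f\in\mathcal F$ is non-negative on $\R$ and at least $1$ on $[0,1]$: take $g=g_0*g_0$, where $g_0\ge0$ is smooth, even, supported in $[-1,1]$, and has integral $2$. This proves the first part of~\eqref{eq:local}. That part implies $|\int f\,\dd\nu_n|\le C''\sup_x(1+x^2)|f(x)|$ for all $n$ and all Schwartz functions $f$. The class $\mathcal F$ is dense in the Schwartz space, being the Fourier image of $C_c^\infty(\R)$. So~\eqref{eq:test} extends to all Schwartz functions, which proves the second part.
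\end{proof}

\subsection{Proof of Theorem~\ref{theo:conv}}
\textsc{Step 1: The coupling.}
Let $\Gamma_1<\Gamma_2<\dots$ be the arrival times of a unit rate Poisson process, independent of $\xi_1,\xi_2,\dots$. The points $U_i=-\log\Gamma_i$ form a PPP with intensity $m$. For $i\le n$ put
$$
\Gamma_{i,n}=\frac{n\Gamma_i}{\Gamma_{n+1}},\qquad
X_{i,n}=\inf\{x\colon G_n(x)\le\Gamma_{i,n}\},\qquad
X_i=G^{-1}(\Gamma_i)=\frac{U_i-\psi(\theta)T}{\theta},
$$
and let $X_{i,n}=-\infty$ for $i>n$. For $|t|\le T$ define
$$
Y_n(t)=\max_{i\le n}\,(X_{i,n}+\xi_i(T+t)),\qquad
Y(t)=\sup_{i\in\N}\,(X_i+\xi_i(T+t)).
$$

The ratios $\Gamma_i/\Gamma_{n+1}$, $i\le n$, have the joint law of $n$ uniform order statistics. Hence $(X_{i,n})_{i\le n}$ is distributed as the decreasing rearrangement of $(\xi_i(s_n-T)-b_n)_{i\le n}$. The increments after time $s_n-T$ are i.i.d.\ and independent of these positions. So $Y_n$ has the law of the left-hand side of~\eqref{eq:conv} on $[-T,T]$.

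Next, with $L_i^+(t)=\theta\xi_i(t)-\psi(\theta)t$,
$$
X_i+\xi_i(T+t)=\frac{U_i+L_i^+(T+t)+\psi(\theta)t}{\theta}.
$$
By Theorem~\ref{theo:stat}, the system of paths $U_i+L_i^+(T+\cdot)$ on $[-T,T]$ has the same law as the system $U_i+L_i(\cdot)$. So $Y$ has the law of the right-hand side of~\eqref{eq:conv} on $[-T,T]$.

\medskip\noindent
\textsc{Step 2: Almost surely, $Y_n\to Y$ uniformly.}
Fix $\gamma\in(\theta,u_\infty)$ and $p\in(1,\gamma/\theta)$, and let $S_i=\sup_{0\le t\le2T}\eee^{\gamma\xi_i(t)}$. Doob's $L^2$-inequality for the martingale $\eee^{\gamma\xi(t)/2-\psi(\gamma/2)t}$ shows that $\E S_1<\infty$. Thus, with probability $1$,
$$
\sum_{i=1}^\infty i^{-p}S_i<\infty\qquad\text{and}\qquad\lim_{i\to\infty}\frac{\Gamma_i}{i}=1.
$$
Fix an outcome with these properties. Then $\Gamma_{i,n}\to\Gamma_i$, and there is $\delta>0$ such that $\Gamma_{i,n}\ge\delta i$ whenever $i\le n$.

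We now use the two parts of Lemma~\ref{lem:tail}. If $x<X_i<x'$, then $G_n(x)>\Gamma_{i,n}>G_n(x')$ for large $n$. Hence $X_{i,n}\to X_i$. If $x<X_{i,n}$, then $\delta i<G_n(x)\le C\eee^{-\theta_nx}$. Hence, once $n$ is so large that $\gamma/\theta_n\ge p$,
$$
\eee^{\gamma X_{i,n}}\le\Big(\frac{C}{\delta i}\Big)^{\gamma/\theta_n}\le Ki^{-p},
$$
with $K$ independent of $i$ and $n$. The same bound holds for $\eee^{\gamma X_i}$. By~\eqref{eq:elementary} and dominated convergence,
\begin{equation}\label{eq:key}
\sup_{|t|\le T}\big|\eee^{\gamma Y_n(t)}-\eee^{\gamma Y(t)}\big|
\le\sum_{i=1}^\infty\big|\eee^{\gamma X_{i,n}}-\eee^{\gamma X_i}\big|\,S_i
\underset{n\to\infty}{\longrightarrow}0.
\end{equation}
The function $Y\ge X_1+\xi_1(T+\cdot)$ is bounded below on $[-T,T]$, so we may take logarithms and conclude that $Y_n\to Y$ uniformly. Since $\eee^{\gamma X_i}S_i\to0$, this lower bound also shows that $Y$ is the maximum of finitely many of its paths. By Step~1 the same is a.s.\ true of $\eta$ on $[-T,T]$, so both are c\`adl\`ag. Uniform convergence implies $J_1$-convergence, and the theorem follows.
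\qed

\begin{rem}
The estimate~\eqref{eq:key} remains true if the maxima of the exponentials are replaced by their sums. The proof therefore also gives the functional convergence of $\sum_{i\le n}\eee^{\gamma(\xi_i(s_n+t)-b_n)}$ for $\theta<\gamma<u_\infty$. When $\psi$ is finite on all of $\R$, this is the part of~\cite[Theorem~1.4]{Kab} in which the index of stability, here $\theta/\gamma$, is less than $1$.
\end{rem}

\end{document}
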